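\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{theoremA}{Theorem}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bfx}{{\bf x}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hGr}{\widehat{\mathrm{Gr}}_{k,n}}
\newcommand{\hPi}{\widehat\Pi}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[All specializations of frozen variables]
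{Components and singularities of all frozen specializations of the Grassmannian cluster algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assigning values to a set of frozen variables of the Grassmannian cluster algebra
gives a flat family of affine varieties. Feigin and Li described the generic fiber
and the zero fiber of two such families. We describe every fiber of every such
family. With one exception, the irreducible components are indexed by Coxeter
elements of parabolic subgroups of the affine symmetric group. They are rational
and have rational singularities. We find the singular locus and the local structure
of each fiber, and hence the exact set of smooth fibers. We also count points over
finite fields, which gives the number of tame $\mathrm{SL}_k$-friezes for all $k$
and all widths.
\end{abstract}

\maketitle

\section{Introduction}

The frozen variables of a cluster algebra, if they are not inverted, define a map from
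its spectrum to an affine space. This paper determines the fibers of this map
for the Grassmannian.

Let $2\le k\le n-2$, and let $R_{k,n}$ be the coordinate ring of the affine cone
$\hGr$ over $\Gr_{k,n}$. In Scott's cluster structure \cite{Sc06} the frozen variables
are the Pl\"ucker coordinates $f_a=P_{C_a}$, where $C_a=\{a,\dots,a+k-1\}$ and
$a\in\bZ_n$. For a nonempty subset $\Sigma\subset\bZ_n$ and $\bfx\in\bA^\Sigma$, put
\[
Z^\bfx=\Spec R_{k,n}/(f_a-x_a:\ a\in\Sigma),
\]
\[
A=\{a\in\Sigma: x_a=0\},\qquad B=\{b\in\Sigma: x_b\ne0\}.
\]

Feigin and Li \cite{FL26} treat the cyclic case $\Sigma=\bZ_n$ and the noncyclic case
$\Sigma=\{1,\dots,n-k+1\}$. They show that both families are flat, with reduced,
connected and equidimensional fibers. In the cyclic case they prove that the fibers
over some unspecified open set are smooth, irreducible and rational, and that the
components of $Z^0$ are cones over positroid varieties. These components are not
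listed or counted. In the noncyclic case they show that $Z^\bfx$ is an affine space
if $A=\emptyset$, and they count the components of $Z^0$ using \cite{HS04}.
We allow arbitrary $\Sigma$ and arbitrary $\bfx$.

We start with the components. The cones $\hPi_w$ over positroid varieties are indexed by
the elements $w$ of the affine symmetric group $\langle s_a: a\in\bZ_n\rangle$ that are
\emph{bounded}, meaning $-k\le w(i)-i\le n-k$ for all $i$. A \emph{Coxeter element of $A$}
is a product of the $s_a$, $a\in A$, each taken once. Let $F^{(k)}_r$ count the
compositions of $r$ with parts at most $k$, and let
$L_n^{(k)}=\sum_{j=1}^k jF^{(k)}_{n-j}$ be the $k$-step Lucas number.
We call $\bfx$ \emph{exceptional} if $(k,n)=(2,4)$, $\Sigma=\bZ_4$ and
$x_1x_3=-x_2x_4\neq0$. In that case $Z^\bfx$ is the pair of lines $P_{13}P_{24}=0$.

\begin{theoremA}\label{A}
Let $\bfx$ be nonexceptional. The irreducible components of $Z^\bfx$ are the
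intersections $Z^\bfx\cap\hPi_c$, one for each bounded Coxeter element $c$ of $A$.
Each of them is rational and normal and has rational singularities.
If $A=\bZ_n$, their number is
\[
L_n^{(k)}+L_n^{(n-k)}-2^n+n.
\]
Otherwise it is $\prod_i\bigl(F_{r_i}^{(k)}+F_{r_i}^{(n-k)}-2^{r_i-1}\bigr)$,
where the $r_i$ are the sizes of the maximal cyclic intervals in $A$.
\end{theoremA}

The singularities depend on the values of the $x_b$ and not only on $A$. Put
\[
d=\gcd(k,n),\qquad \kappa=k(n-k)/d^2,\qquad \eps=(-1)^{(d-1)(n/d-1)}.
\]
We regard a subset $J\subset\bZ_d$ also as a periodic subset of $\bZ_n$ or $\bZ$, with
indicator function $1_J$; the symbol $|J|$ always counts residues modulo $d$.
We call $J$ \emph{proper} if $J\ne\emptyset,\bZ_d$, and \emph{admissible} if
$\partial J=\{a\in\bZ_n:1_J(a-1)\ne1_J(a)\}$ is contained in $B$. For admissible $J$ set
\[
t_J(\bfx)=\eps^{|J|}\prod_{a\in\partial J}x_a^{1_J(a-1)-1_J(a)} .
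\]
We say that $\bfx$ is \emph{resonant} if $t_J(\bfx)=1$ for some proper admissible $J$.

\begin{theoremA}\label{B}
In the cyclic case, $Z^\bfx$ is smooth if and only if $\bfx$ is not resonant and no two
cyclically consecutive $x_a$ vanish. In the noncyclic case, $Z^\bfx$ is smooth if and only if
no two consecutive $x_a$ vanish.
\end{theoremA}

Theorem \ref{thm:sing} gives the singular locus, and Corollary \ref{cor:smooth} the
smoothness criterion, for all $\Sigma$. For example, the cyclic fiber over $(1,\dots,1)$, which
is the spectrum of the coefficient-free cluster algebra, is smooth exactly when $d=1$, or
$d=2$ and $4\mid n$.

We say that $J$ \emph{splits} a point $p\in\hGr\setminus\{0\}$ if the coordinate projection
$\bC^n\to\bC^J\subset\bC^n$ maps the corresponding subspace into itself.
The minimal nonempty admissible sets that split $p$ form a partition of $\bZ_d$. We call them
the \emph{blocks} of $p$. If the blocks have sizes $d_1,\dots,d_m$, define
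\begin{equation}\label{eq:N}
\cN=\Bigl\{(y_{ij})\in\prod_{i\ne j}\bC^{\kappa d_id_j}:\
\sum_{j>i}y_{ij}\cdot y_{ji}=\sum_{j<i}y_{ij}\cdot y_{ji}\ \text{ for }1\le i\le m\Bigr\}.
\end{equation}

\begin{theoremA}\label{C}
Let $B\neq\emptyset$ and $p\in Z^\bfx$. Up to a smooth factor, the formal neighborhood
of $p$ in $Z^\bfx$ is isomorphic to that of $(p,0)$ in $X\times\cN$, where
$X=\{f_a=0,\ a\in A\}\subset\hGr$.
\end{theoremA}

Finally, we count points over $\bF_q$. Theorem \ref{thm:count} expresses the answer
through the point counts of open positroid varieties. When $B=\bZ_n$ this becomes a closed formula.
Let $\rho(k,n)$ be the explicit sum over partitions \eqref{eq:rho}, and put
\[
\Phi(z)=1+\sum_{j\ge1}q^{-\kappa\binom j2}\rho\Bigl(\frac{jk}d,\frac{jn}d\Bigr)\frac{z^j}{j!},
\qquad (q-1)\log\Phi(z)=\sum_{j\ge1}\gamma_j\frac{z^j}{j!}.
\]

\begin{theoremA}\label{D}
For $\bfx\in(\bF_q^\times)^n$,
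\[
\#Z^\bfx(\bF_q)=q^{\kappa\binom d2}\sum_{\pi}\prod_{J\in\pi}\gamma_{|J|},
\]
where $\pi$ runs over the set partitions of $\bZ_d$ with $t_J(\bfx)=1$ for all $J\in\pi$.
In particular, the number of tame $\mathrm{SL}_k$-friezes of width $n-k-1$ over $\bF_q$ is
$q^{\kappa\binom d2}d!$ times the coefficient of $z^d$ in $\Phi(z)^{q-1}$ if $\eps=1$ in $\bF_q$,
and in $(\Phi(z)\Phi(-z))^{(q-1)/2}$ otherwise.
\end{theoremA}

Some special cases with $A=\emptyset$ were known. Singularities of cluster algebras of finite
type are classified in \cite{BFMS21,BFMS24}. The Grassmannian cluster algebra is locally acyclic
\cite{MS16}, and locally acyclic cluster algebras have canonical singularities \cite{BMRS15}.
Friezes over $\bF_q$ were counted for $k=2$ in \cite{MG21}. Surmann \cite{Sur25} counted
them for $k=3,4$, deduced the case $d=1$ from \cite{GL24}, and asked for closed formulas.

Our methods also have precedents. Split points with $B=\bZ_n$ lie in the stabilizer locus
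of \cite{CGSS24}, and nonresonance is analogous to the genericity of formal monodromy
for wild character varieties \cite{Boa14}. The variety $\cN$ is the zero fiber of a moment map,
and Theorem \ref{C} is modeled on the local normal form for Hamiltonian torus actions.
The Yokonuma--Hecke algebra was used for counting points in \cite{HMW19}, and our trace
computation follows the sublink formulas of \cite{CJKL15,PW16}.

Section \ref{sec:prelim} lists the known results that we need, and Section \ref{sec:alg} extends
the freeness theorem of \cite{FL26} to positroid varieties. Theorems \ref{B} and \ref{C} are
proved in Section \ref{sec:sing}, Theorem \ref{A} in Section \ref{sec:comp}, and
Theorem \ref{D} in Section \ref{sec:fq}.

\section{Preliminaries}\label{sec:prelim}

Here we fix conventions and state the facts about positroid varieties and rational singularities
that are used later. Outside Section \ref{sec:fq} we work over $\bC$.

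\subsection{Grassmannians}
A point $p\in\hGr\setminus\{0\}$ is given by a $k\times n$ matrix of rank $k$, up to
$\mathrm{SL}_k$. We write $V\subset\bC^n$ for its row space and $v_1,\dots,v_n$ for its columns.
Setting $v_{i+n}=(-1)^{k-1}v_i$, we have $f_a=\det(v_a,\dots,v_{a+k-1})$ for all $a\in\bZ$.

For $J\subset\bZ_d$ put $k_J=k|J|/d$ and $n_J=n|J|/d$. Each $C_a$ contains exactly $k_J$
elements of $J$. We shall use the identity
\begin{equation}\label{eq:parity}
(-1)^{(k-k_J)n_J+(k-1)k_J}=\eps^{|J|}.
\end{equation}
Indeed, if $k=dk'$ and $n=dn'$, the exponent is congruent to $|J|(d-1)k'(n'-1)$ modulo $2$,
and $k'$ is odd whenever $n'$ is even. Note also that $t_{J\sqcup J'}=t_Jt_{J'}$ and $t_{\bZ_d}=1$.

\subsection{Positroid varieties}
The affine symmetric group acts on $\bZ$, with $s_a$ exchanging $i-1$ and $i$ for all
$i\equiv a\pmod n$. Let $\supp w$ be the set of $a$ such that $s_a$ occurs in a reduced word of $w$.
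Equivalently, $a\notin\supp w$ if and only if $w$ preserves $\{i: i\ge a\}$. Define $w_V$ by
\[
w_V(i)+k=\min\{j\ge i:\ v_i\in\mathrm{span}(v_{i+1},\dots,v_j)\}.
\]
Then $\rk(v_a,\dots,v_b)=\#\{i\in[a,b]:w_V(i)+k>b\}$. In particular,
\begin{equation}\label{eq:supp}
f_a(p)=0\iff a\in\supp w_V .
\end{equation}
Let $\Pi_w^\circ=\{V:w_V=w\}$, let $\hPi^\circ_w$ be its preimage in $\hGr\setminus\{0\}$, and let
$\hPi_w=\Spec R_w$ be the closure of $\hPi_w^\circ$. The following facts are known.

\begin{enumerate}
\item[(P1)] The variety $\Pi_w^\circ$ is nonempty exactly for bounded $w$, and then it is smooth and
irreducible of codimension $\ell(w)$. One has $\hPi_u\subset\hPi_w$ if and only if $u\ge w$ in
the Bruhat order, and $\hPi_w\setminus\{0\}$ is a union of strata. The bounded elements form a lower
order ideal \cite{KLS13}.
\item[(P2)] The ideal of $\hPi_w$ is generated by the $P_I$ such that, for some cyclic interval $E$,
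the number $|I\cap E|$ exceeds the rank of $(v_i)_{i\in E}$ on $\Pi_w^\circ$ \cite{KLS13,Oh11}.
The ideal of $\hPi_{s_a}$ is $(f_a)$.
\item[(P3)] Every sum of such ideals is radical. This is because positroid varieties are
compatibly Frobenius split \cite{KLS14}, and the splitting extends to the cone
\cite[Chapter~1]{BK05}.
\item[(P4)] The cone $\hPi_w$ is normal and Cohen--Macaulay and has rational singularities.
Away from the vertex this is in \cite{KLS13,KLS14}. By \cite{KLS14}, $R_w$ degenerates to the
Stanley--Reisner ring of a shellable ball. So it is Cohen--Macaulay with negative $a$-invariant,
and the criterion of \cite{Wat83} applies at the vertex.
\item[(P5)] There is a set of Pl\"ucker coordinates, containing all $f_b$ with $b\notin\supp w$, that
maps an open subset of $\hPi^\circ_w$ isomorphically onto $(\bC^\times)^{\dim\hPi_w}$. These are the
face labels of a reduced plabic graph \cite{MS17}.
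\item[(P6)] On any chart $P_I\ne0$, the vector fields tangent to all the $\hPi_w$ span the tangent
space of $\hPi_u^\circ$ at each of its points. Indeed, the $\Pi_u^\circ$ are the torus orbits of
symplectic leaves of the standard Poisson structure \cite{GY09,KLS13}, so Hamiltonian fields and
torus fields suffice.
\end{enumerate}

Suppose that $B\ne\emptyset$ and $B\cap\supp u=\emptyset$. Then $u$ preserves each interval
$[b,b')$ between consecutive elements of $B$, and so it preserves each nonempty admissible $J$.
The increasing bijection $J\simeq\bZ$ that sends the first positive element to $1$ turns the shifts by
$k$ and $n$ into the shifts by $k_J$ and $n_J$. It turns $u|_J$ into a bounded permutation $u_J$
for $\Gr_{k_J,n_J}$. If admissible sets $J_i$ partition $\bZ_d$, then $u$ has no inversions
between different $J_i$, and therefore
\begin{equation}\label{eq:length}
\ell(u)=\sum_i\ell(u_{J_i}).
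\end{equation}

\subsection{Rational singularities}\label{subsec:rat}
Rational singularities are normal and Cohen--Macaulay. A product has rational singularities if and
only if both factors do. By Artin approximation \cite{Art69}, the property depends only on the
completed local ring. By Elkik's theorem \cite{Elk78}, a local ring has rational singularities if its
quotient by a regular sequence does.

\section{Algebras: positroid quotients}\label{sec:alg}

This section shows that the frozen variables which survive on a positroid variety act freely on its
coordinate ring. The case $w=1$ is due to \cite{FL26}.

\begin{prop}\label{prop:free}
For bounded $w$, the ring $R_w$ is a graded free module over the polynomial ring in the $f_b$,
$b\notin\supp w$. In particular, these $f_b$ take any prescribed values at some point of $\hPi_w$.
\end{prop}

\begin{proof}
Let $r=n-|\supp w|$. Since $R_w$ is Cohen--Macaulay, it suffices to show that the common zero
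locus of these $r$ elements has codimension at least $r$. By \eqref{eq:supp}, this locus consists of
the origin and the strata $\hPi_u^\circ$ with $u\ge w$ and $\supp u=\bZ_n$. A reduced word of
such $u$ contains a reduced word of $w$ and at least $r$ further letters, so $\ell(u)\ge\ell(w)+r$.

For the origin, choose a coordinate subspace in the closure of $\Pi_w^\circ$. It is a stratum
with $\ell(u)=k(n-k)$ and $|\supp u|\ge n-1$. The same argument gives
$k(n-k)\ge\ell(w)+r-1$, that is, $\dim R_w\ge r$.
\end{proof}

If $w$ is bounded and $\Sigma\cap\supp w=A$, put
\[
Z_w^\bfx=Z^\bfx\cap\hPi_w=\Spec R_w/(f_b-x_b:\ b\in B).
\]

\begin{cor}\label{cor:conn}
The schemes $Z^\bfx$ and $Z^\bfx_w$ are nonempty, reduced, connected and Cohen--Macaulay. They have
pure dimensions $k(n-k)+1-|\Sigma|$ and $k(n-k)+1-\ell(w)-|B|$, respectively.
\end{cor}

\begin{proof}
We argue as in \cite{FL26}. By freeness, the defining equations form a regular sequence. Also, the
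associated graded rings for the degree filtration are $R_{k,n}/(f_a:a\in\Sigma)$ and
$R_w/(f_b:b\in B)$. These are reduced by (P3). A nonzero nilpotent or a nonconstant idempotent would
have a nilpotent leading term, so neither exists.
\end{proof}

\begin{rem}
The ideal of $\hPi_w$ is spanned by dual canonical basis elements \cite{Lam18}, and it is prime.
Combined with the identity $\mathrm{ch}(T)f_a=\mathrm{ch}(T\cup C_a)$ of \cite{FL26}, this shows that
the cyclically reduced elements $\mathrm{ch}(T)$ not vanishing identically on $\hPi_w$ form a basis of
the free module in Proposition \ref{prop:free}. We do not use this below.
\end{rem}

\section{Varieties: singularities}\label{sec:sing}

We find all linear relations among the differentials of the frozen variables. This gives the singular
locus. We then bring the equations of a fiber to a normal form.

\subsection{Split points}

\begin{lem}\label{lem:split}
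Let $J$ be proper, and let $\bfx\in\bA^n$ satisfy $x_b\ne0$ for $b\in\partial J$. Then $J$ splits some
point of $Z^\bfx$ if and only if $t_J(\bfx)=1$.
\end{lem}

\begin{proof}
A point with a nonzero frozen variable is split by $J$ exactly when it can be represented with
$v_i\in\bC^{k_J}\oplus0$ for $i\in J$ and $v_i\in0\oplus\bC^{k-k_J}$ for $i\notin J$. Let $\omega_a$ and
$\omega'_a$ be the determinants of the vectors of these two kinds among $v_a,\dots,v_{a+k-1}$. Then
$f_a=\delta_a\omega_a\omega'_a$, where $\delta_a$ is the sign of a shuffle. This sign is $d$-periodic,
and $\delta_{a+1}=(-1)^{k-k_J}\delta_a$ for $a\in J$. With $\zeta=(-1)^{(k-1)k_J}$ we have
\begin{gather}
\omega'_{a+1}=\omega'_a\ \ (a\in J),\qquad \omega_{a+1}=\omega_a\ \ (a\notin J),\label{eq:om1}\\
\omega_{a+n}=\zeta\omega_a,\qquad \omega'_{a+n}=\zeta\omega'_a.\label{eq:om2}
\end{gather}
Up to fixed signs, the $\omega_a$ and $\omega'_a$ are the frozen variables of two smaller Grassmannians.
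These take arbitrary values, by Proposition \ref{prop:free} (or trivially, for a projective space). So
every pair of sequences satisfying \eqref{eq:om1} and \eqref{eq:om2} occurs.

Consider \eqref{eq:om1} together with the equations $\delta_a\omega_a\omega'_a=x_a$, $a\in\bZ$. Between
consecutive points of $\partial J$, one of the two sequences is a nonzero constant and determines the
other. Hence a solution exists, and it is unique up to
$(\omega,\omega')\mapsto(c\omega,c^{-1}\omega')$. By uniqueness, $\omega_{a+n}=c\omega_a$ and
$\omega'_{a+n}=c^{-1}\omega'_a$ for some $c$. If $[b,b')$ is a maximal interval of $J$, then
$\omega_{b'}/\omega_b=(-1)^{(k-k_J)(b'-b)}x_{b'}/x_b$. Multiplying over a period and using
\eqref{eq:parity}, we get $c=\zeta\,t_J(\bfx)$. Thus \eqref{eq:om2} holds if and only if $t_J(\bfx)=1$.
\end{proof}

Now let $B\ne\emptyset$ and fix $p\in Z^\bfx$. Put $u=w_V$ and $T=T_p\hPi^\circ_u$. The admissible sets
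that split $p$ form a Boolean algebra, whose atoms are the blocks $J_1,\dots,J_m$. Write $d_i=|J_i|$
and $V=\bigoplus V_i$, where $V_i\subset\bC^{J_i}$ has dimension $k_{J_i}$.

The torus $H=(\bC^\times)^m$ acts on $\bC^n$, with $h_i$ scaling $\bC^{J_i}$. We twist the induced action
on $\hGr$ by the character $\prod h_i^{-k_{J_i}}$. Then $H$ fixes $p$ and all the $f_a$, and it preserves
every stratum. The nontrivial weight spaces of $T_p\hGr$ are
\[
W_{ij}=\mathrm{Hom}(V_i,\bC^{J_j}/V_j),\qquad i\ne j,
\]
of weight $h_j/h_i$ and dimension $\kappa d_id_j$. Let $W$ be their sum.

By Lemma \ref{lem:split}, we can define $\phi_i=\log t_{J_i}(f)$ near $p$ with $\phi_i(p)=0$.
The same lemma shows that for every $I\subset\{1,\dots,m\}$,
\begin{equation}\label{eq:vanish}
\sum_{i\in I}\phi_i=0\quad\text{at the points near $p$ that are split by }\bigcup_{i\in I}J_i .
\end{equation}
In particular $\phi_i$ is $H$-invariant and vanishes on the fixed locus, so $d_p\phi_i=0$.

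\begin{lem}\label{lem:WT}
The space $W$ is contained in $T$.
\end{lem}

\begin{proof}
The fixed locus of $H$ in $\hPi_u^\circ$ is the punctured cone over $\prod_i\Pi^\circ_{u_{J_i}}$. By
\eqref{eq:length} it has dimension $1+\kappa\sum d_i^2-\ell(u)$, while $\dim T=1+\kappa d^2-\ell(u)$.
So the nontrivial weight spaces of $T$ have total dimension $\kappa\sum_{i\ne j}d_id_j=\dim W$.
\end{proof}

\subsection{Differentials of frozen variables}
We encode a covector at a nonzero point of $\hGr$ by the $n\times n$ matrix $N$ whose entry $N_{ij}$ is its
value on the deformation $v_j\mapsto v_j+\tau v_i$. These deformations span the tangent space. Let $N^I$
be the matrix of $dP_I$. For $j\in I$ the entry $N^I_{ij}$ is the minor $P_I$ with $v_j$ replaced by $v_i$,
and for $j\notin I$ it is zero. Linearity in $v_i$ and Cramer's rule give
\begin{equation}\label{eq:cramer}
\mathrm{im}\,N^I\subset V,\qquad N^I|_V=P_I\cdot\mathrm{id},\qquad N^I_{ii}=P_I\cdot1_I(i).
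\end{equation}

Write $N_-$ for the strictly lower triangular part of $N$, and $D_e$ for the projection onto the
coordinates $e,\dots,n$. Let $E\ne\bZ_n$ be a cyclic interval, and let $e\in\{1,\dots,n\}$ be the residue
that follows it. Suppose that an off-diagonal entry $N_{ij}$ can be nonzero only if $i\notin E$ and
$j\in E$. Then $N$ is upper triangular for the order $e<\dots<n<1<\dots<e-1$, and comparing entries
gives $N_-=D_eN-ND_e$. If moreover $\mathrm{im}\,N\subset V$, we obtain
\begin{equation}\label{eq:lower}
N_-v\equiv D_eNv\pmod V .
\end{equation}

This applies to $N^{C_b}$, with $e\equiv b+k$. Let $\mu=\diag(\mu_1,\dots,\mu_n)$ be $d$-periodic, and
suppose that $\lambda_a=\mu_a-\mu_{a-1}$ vanishes for $a\notin B$. Since $\lambda_{b+k}=\lambda_b$ and
$\sum_e\lambda_eD_e=\mu-\mu_n$, the matrix $N$ of $\sum\lambda_b\,d\log f_b$ satisfies
\begin{equation}\label{eq:mu}
N_-v\equiv\mu v\pmod V\qquad\text{for all }v\in V .
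\end{equation}
This holds at every point where the $f_b$, $b\in B$, are nonzero.

\begin{lem}\label{lem:rel}
\textup{(i)} If $\sum_{b\in B}\lambda_b\,d\log f_b$ vanishes on $T$, then $\lambda$ is a linear combination
of the exponent vectors of the monomials $t_{J_1},\dots,t_{J_m}$.

\textup{(ii)} For $j\ne i$, the Hessian of $\phi_i$ at $p$ is a perfect pairing of $W_{ij}$ with $W_{ji}$.
\end{lem}

\begin{proof}
(i) Extend $\lambda$ by zero to $\bZ_n$, and let $N$ be the matrix of the covector. By (P2), $N$ is a
combination of matrices $N^I$ such that $|I\cap E|>\rk(v_i)_{i\in E}$ for some cyclic interval $E$
depending on $I$. These matrices have zero diagonal, so $\lambda_{i-k+1}+\dots+\lambda_i=0$ for all $i$.
Hence $\lambda$ is $d$-periodic with sum zero over a period, and $\lambda_a=\mu_a-\mu_{a-1}$ for a
$d$-periodic $\mu$.

For $I$ and $E$ as above, replacing $v_j$ by $v_i$ can produce a basis only if $j\in E$ and $i\notin E$.
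So \eqref{eq:cramer} and \eqref{eq:lower} give $N^I_-V\subset V$. Thus $N_-V\subset V$, and
$\mu V\subset V$ by \eqref{eq:mu}. The level sets of $\mu$ therefore split $p$, and they are admissible.
So $\mu$ is constant on each block, which is the claim.

(ii) The Hessian is $H$-invariant, so it pairs $W_{ij}$ only with $W_{ji}$. These spaces have the same
dimension. It remains to show that a vector $\xi\in W_{ij}$ in the kernel of the Hessian is zero. Take a
curve $p(\tau)$ through $p$ with tangent $\xi$. Along it $d\phi_i=O(\tau^2)$. By \eqref{eq:mu} with
$\mu=-1_{J_i}$, the matrix $\mu$ preserves $V(\tau)$ modulo $\tau^2$. Hence the map
$\xi:V\to\bC^n/V$ commutes with $\mu$. Since $\mu$ takes different values on $J_i$ and $J_j$, we get $\xi=0$.
\end{proof}

The next lemma treats the vanishing frozen variables. It does not require $B\ne\emptyset$.

\begin{lem}\label{lem:zero}
Let $p\in Z^\bfx$ be nonzero. The covectors $d_pf_a$, $a\in A$, are linearly dependent if and only if one of
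the following holds.
\begin{enumerate}
\item[(a)] $\rk(v_a,\dots,v_{a+k-1})\le k-2$ for some $a\in A$.
\item[(b)] There are integers $a<a'<a+\min(k,n-k)$ with residues in $A$ such that
$v_{a'},\dots,v_{a+k-1}$ are dependent and $v_a,\dots,v_{a'+k-1}$ do not span $\bC^k$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a) we have $d_pf_a=0$, so assume that all these ranks equal $k-1$. Then
$N^{C_a}_{ij}=\alpha^a_i\beta^a_j$. Here $\alpha^a\in V$ is a nonzero vector that vanishes on $C_a$, and
$\beta^a$ is a nonzero relation among the columns indexed by $C_a$. Both are unique up to a scalar. Under (b),
the same $\alpha$ and $\beta$ serve for $a$ and $a'$, so $d_pf_a$ and $d_pf_{a'}$ are proportional.

For the converse, let $a$ run over all integers with residue in $A$. Regard $\alpha^a$ and $\beta^a$ as
sequences indexed by $\bZ$, supported on $[a+k-n,a-1]$ and $[a,a+k-1]$ respectively. A relation
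$\sum\nu_a\,d_pf_a=0$ then reads
\begin{equation}\label{eq:ab}
\sum_a\nu_a\alpha_i^a\beta_j^a=0\qquad(i,j\in\bZ).
\end{equation}
Indeed, for $0<j-i<n$ the sum is the entry of $\sum\nu_aN^{C_a}$ at the residues of $i$ and $j$, and for
other $i,j$ all terms vanish. For fixed $i$ only finitely many $a$ contribute.

If $a<a'$ and $\beta^a,\beta^{a'}$ have the same first nonzero position, then $\beta^a$ is supported on
$[a',a'+k-1]$, so the two are proportional by uniqueness. Hence pairwise nonproportional $\beta^a$ are
linearly independent. The same holds for the $\alpha^a$. Group the terms of a nontrivial relation
\eqref{eq:ab} by the line $\bC\beta^a$. Within some group the $\alpha^a$ must be dependent. So there are
$a<a'$ with $\bC\alpha^a=\bC\alpha^{a'}$ and $\bC\beta^a=\bC\beta^{a'}$. These sequences are supported on
$[a'+k-n,a-1]$ and $[a',a+k-1]$, which gives (b).
\end{proof}

\subsection{The singular locus}

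\begin{thm}\label{thm:sing}
A point $p\in Z^\bfx$ is singular if and only if $p=0$, or a proper admissible set splits $p$, or $p$
satisfies \textup{(a)} or \textup{(b)} of Lemma \ref{lem:zero}.
\end{thm}

\begin{proof}
If $0\in Z^\bfx$, the tangent space there has dimension $\binom nk-|\Sigma|>\dim Z^\bfx$. By
Corollary \ref{cor:conn}, a point $p\ne0$ is singular exactly when the $d_pf_a$, $a\in\Sigma$, are dependent.
If a proper admissible set splits $p$, then $d_p\phi_1=0$ is a nontrivial relation. Otherwise, restrict any
relation to $T$. The $df_a$ with $a\in A$ vanish there, so by Lemma \ref{lem:rel}(i) the relation involves no
$b\in B$. Now apply Lemma \ref{lem:zero}.
\end{proof}

\begin{cor}\label{cor:smooth}
The fiber $Z^\bfx$ is smooth if and only if all of the following hold.
\begin{enumerate}
\item $B\ne\emptyset$, and $\bfx$ is not resonant.
\item For each $a\in A$, at least one of $a-1,a+1$ lies in $B$.
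\item If integers $a<a'<a+\min(k,n-k)$ have residues in $A$, then $[a,a']$ meets $B$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:split}, applied to extensions of $\bfx$ to $\bZ_n$, condition (1) says that there are no
singular points of the first two kinds. Assume it. Condition (a) forces $f_{a-1}=f_{a+1}=0$, and (b) forces
$f_a=f_{a+1}=\dots=f_{a'}=0$. So (2) and (3) imply smoothness.

If (2) fails at $a$, let $w$ exchange $a-2$ with $a$, and $a-1$ with $a+1$. If (3) fails at $a,a'$, let $w$
exchange $a-1$ with $a'$. Extended periodically, $w$ is bounded. Its support is $[a-1,a+1]$ in the first case
and $[a,a']$ in the second, so it avoids $B$. By the rank formula, (a) or (b), respectively, holds on
$\hPi_w\setminus\{0\}$. By Proposition \ref{prop:free}, $\hPi_w$ meets $Z^\bfx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Two consecutive zeros violate (3). Suppose there are none. Then $B\neq\emptyset$ and (2) holds. In the cyclic
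case (3) holds as well. In the noncyclic case, the only interval that could violate (3) is $[n-k+1,n+1]$, and
it has $a'-a=k$. Moreover, $\bZ_n\setminus\Sigma$ consists of $k-1\ge d-1$ consecutive residues, so $\Sigma$
contains at most one class modulo $d$. For proper $J$ the set $\partial J$ contains at least two classes.
Hence resonance cannot occur in the noncyclic case.
\end{proof}

\subsection{The local model}
Theorem \ref{C} is the case $X=\bigcap_{a\in A}\hPi_{s_a}$ of the next statement.

\begin{thm}\label{thm:local}
Let $B\ne\emptyset$ and $p\in Z^\bfx$. Let $X$ be a scheme-theoretic intersection of cones $\hPi_w$
containing $p$, and put $X^\bfx=X\cap\{f_b=x_b,\ b\in B\}$. There are a germ $S$ and an integer $e$ such that,
formally at $p$,
\[
X\simeq S\times(\bA^e,0),\qquad X^\bfx\simeq S\times(\cN,0).
\]
\end{thm}

\begin{proof}
\emph{Step 1: a product decomposition.}
Choose $B'\subset B$ such that the $df_b|_T$, $b\in B'$, form a basis of the span of all $df_b|_T$, $b\in B$.
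By Lemma \ref{lem:rel}(i), the functions $\log(f_b/x_b)$, $b\in B$, span the same space as those with $b\in B'$
together with $\phi_1,\dots,\phi_m$. So near $p$,
\[
X^\bfx=X\cap M\cap\{\phi_1=\dots=\phi_m=0\},\qquad M=\{f_b=x_b,\ b\in B'\},
\]
and $M$ is smooth and $H$-stable. Let $M_0$ be the fixed locus of $H$ in $M$.

Call a vector field \emph{good} if it is tangent to every $\hPi_w$. On a chart $f_b\ne0$, $b\in B$, the good
fields form a sum of weight spaces of $H$, and their values at $p$ span $T$ by (P6). The $df_b$, $b\in B'$, are
invariant, so they are independent on $T^H$. Inverting a matrix of invariant functions, we find invariant good
fields $\eta_b$, $b\in B'$, near $p$, such that $\eta_b(f_b)=1$ and $\eta_b(f_{b'})=0$ for the other
$b'\in B'$. By Lemma \ref{lem:WT}, there are good weight fields $\xi_1,\dots,\xi_r$ whose values at $p$ form a
basis of $W$. Replacing $\xi_l$ by $\xi_l-\sum_{b\in B'}\xi_l(f_b)\eta_b$ makes it tangent to $M$. This changes
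neither its weight nor its value at $p$.

Composing the flows of the $\xi_l$ gives an equivariant isomorphism of analytic germs $M_0\times W\to M$.
Composing the flows of the $\eta_b$ gives an isomorphism $M\times\bC^{B'}\to\hGr$. All these flows preserve
each $\hPi_w$. So each $\hPi_w$ becomes the product of a reduced subgerm of $M_0$ with $W\times\bC^{B'}$.
Taking sums of ideals and putting $S=X\cap M_0$, we obtain
\[
X=S\times W\times\bC^{B'},\qquad X\cap M=S\times W .
\]

\emph{Step 2: the shape of the equations.}
Let $\mathcal O$ be the completed local ring of $M_0$ at $p$, and let $y_{ij}$ be a vector of linear coordinates
on $W_{ij}$. Expand $\phi=(\phi_1,\dots,\phi_m)$ on $M$ as $\sum_Yc_YY$, where $Y$ runs over the invariant
monomials in the $y$'s and $c_Y\in\mathcal O^m$. Let $\Gamma_Y$ be the graph on $\{1,\dots,m\}$ in which $i$ and
$j$ are joined if $Y$ involves $y_{ij}$ or $y_{ji}$.

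Let $I$ be a connected component of $\Gamma_Y$. Set $y_{ij}=0$ whenever exactly one of $i,j$ lies in $I$. This
does not affect $Y$. The resulting locus is fixed by the subgroup of $H$ that scales all the blocks in $I$
by a common factor, so its points are split by $\bigcup_{i\in I}J_i$. By \eqref{eq:vanish}, the entries of
$c_Y$ indexed by $I$ add up to zero. Writing ${\bf e}_i$ for the standard basis of $\mathcal O^m$, we conclude that
\begin{equation}\label{eq:edges}
c_Y\in\sum_{\{i,j\}\text{ an edge of }\Gamma_Y}\mathcal O\cdot({\bf e}_i-{\bf e}_j).
\end{equation}
This remains true after any equivariant change of the $y$'s over $\mathcal O$, because such a change preserves
the fixed loci.

\emph{Step 3: the normal form.}
By \eqref{eq:edges} and invariance, $\phi$ has no terms of degree less than two in $y$. Its quadratic part is
$\sum_{i<j}Q_{ij}(y_{ij},y_{ji})({\bf e}_i-{\bf e}_j)$, where the $Q_{ij}$ are bilinear over $\mathcal O$. They
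are perfect by Lemma \ref{lem:rel}(ii). After a linear change over $\mathcal O$ we have
$Q_{ij}=y_{ij}\cdot y_{ji}$.

Suppose that the remaining terms start in degree $l\ge3$. By \eqref{eq:edges}, the part of degree $l$ is a sum of
terms $cY({\bf e}_i-{\bf e}_j)$, where $i<j$, $c\in\mathcal O$, and $Y$ is divisible by a coordinate $y$ of
$y_{ij}$ or $y_{ji}$. Let $y^*$ be the coordinate paired with $y$ in $Q_{ij}$. For every such term, add $cY/y$ to
$y^*$. This is an equivariant change of coordinates over $\mathcal O$. It absorbs all terms of degree $l$ into
the quadratic part, and the new errors have degree greater than $l$, since $2l-2>l$. These changes converge.
In the limit,
\[
\phi=\sum_{i<j}(y_{ij}\cdot y_{ji})({\bf e}_i-{\bf e}_j),
\]
whose entries are the equations \eqref{eq:N}. The ideal of $S\times W$ is generated by elements of
$\mathcal O$, so it has not changed.
\end{proof}

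\begin{lem}\label{lem:N}
The scheme $\cN$ has rational singularities, unless $m=2$ and $\kappa d_1d_2=1$.
\end{lem}

\begin{proof}
For $m=1$ it is a point. For $m\ge2$ it is cut out by $m-1$ equations, since the $m$ equations add up to zero.
For each of the pairs $\{1,2\},\{2,3\},\dots,\{m,1\}$, choose one monomial of $y_{ij}\cdot y_{ji}$. If $m=2$,
choose two different monomials, which is possible by assumption. Set all other coordinates to zero. After a
sign change we get
\[
\cN'=\{a_1b_1=\dots=a_mb_m\}\subset\bA^{2m},
\]
which has the expected dimension $m+1$. So $\cN$ is a complete intersection, and $\cN'$ is cut out in it by a
regular sequence. The cone $\cN'$ is singular only where two of the pairs $(a_i,b_i)$ vanish, which happens in
codimension three. Thus it is normal and irreducible. It is toric, so it has rational singularities. By Elkik's
theorem $\cN$ has rational singularities near the origin, and by scaling everywhere.
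\end{proof}

\begin{example}
For $\Gr_{3,6}$ we have $d=3$ and $\kappa=\eps=1$. A point $\bfx\in\bA^6$ is resonant if and only if two of
$x_1x_4$, $x_2x_5$, $x_3x_6$ are equal and nonzero. At a point with three blocks, the fiber is formally
isomorphic to $\{a_1b_1=a_2b_2=a_3b_3\}$.
\end{example}

\section{Varieties: irreducible components}\label{sec:comp}

We first show that a positroid variety stays irreducible when its surviving frozen variables are given
nonzero values. We then list and count the components of $Z^\bfx$.

\subsection{Arbitrary fibers}

\begin{thm}\label{thm:irr}
Let $\bfx$ be nonexceptional, and let $w$ be bounded with $\Sigma\cap\supp w=A$. Then $Z_w^\bfx$ is
irreducible and normal and has rational singularities. It contains a dense open torus lying in $\hPi_w^\circ$.
\end{thm}

\begin{proof}
If $B=\emptyset$, then $Z_w^\bfx=\hPi_w$, and we use (P4) and (P5). Let $B\ne\emptyset$ and $p\in Z_w^\bfx$.
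The case excluded in Lemma \ref{lem:N} means that $(k,n)=(2,4)$ and that a proper admissible $J$ splits $p$.
Then $B=\bZ_4$ and $t_J(\bfx)=1$, so $\bfx$ is exceptional. Hence $\cN$ has rational singularities.

By Theorem \ref{thm:local}, $Z_w^\bfx\times\bA^e$ and $\hPi_w\times\cN$ are formally isomorphic at $(p,0)$. By (P4)
and Section \ref{subsec:rat}, $Z_w^\bfx$ has rational singularities, and in particular it is normal. It is
connected by Corollary \ref{cor:conn}, hence irreducible. Finally, fixing the coordinates $f_b$, $b\in B$, in the
torus of (P5) gives an open torus in $Z_w^\bfx$.
\end{proof}

\begin{cor}\label{cor:comp}
For nonexceptional $\bfx$, the map $c\mapsto Z_c^\bfx$ is a bijection from the bounded Coxeter elements of $A$ to
the irreducible components of $Z^\bfx$.
\end{cor}

\begin{proof}
If $\hPi_u^\circ$ meets $Z^\bfx$, then $A\subset\supp u$. Keeping one occurrence of each $s_a$, $a\in A$, in a
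reduced word of $u$ gives a Coxeter element $c\le u$ of $A$. It is bounded by (P1). So the closed sets
$Z_c^\bfx$ cover $Z^\bfx\setminus\{0\}$, which is dense in $Z^\bfx$. They are irreducible of the same dimension
as $Z^\bfx$. They are distinct, since their generic points lie in different strata.
\end{proof}

\subsection{Enumeration}
Given a Coxeter element of $A$, mark each edge $\{a,a+1\}\subset A$ of the $n$-cycle by $+$ if $s_a$ acts before
$s_{a+1}$, and by $-$ otherwise. This is the usual bijection between Coxeter elements and acyclic orientations.
Every marking occurs, except for the two constant markings when $A=\bZ_n$.

\begin{lem}\label{lem:words}
A Coxeter element is bounded if and only if its marking has neither $n-k$ consecutive edges marked $+$ nor $k$
consecutive edges marked $-$.
\end{lem}

\begin{proof}
Apply the factors one at a time. Each $s_a$ is used once, so an integer never changes direction. If it moves $r$
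steps to the right, it is moved by some $s_a,\dots,s_{a+r-1}$ in this order, and we get $r-1$ consecutive pluses.
Conversely, take a maximal string of pluses, joining $a,\dots,a+r-1$. Then $s_{a-1}$ is absent or acts after $s_a$,
so $a-1$ moves $r$ steps to the right. Thus some integer moves more than $n-k$ steps to the right exactly when
there are $n-k$ consecutive pluses. The argument for moves to the left is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Only the count remains. Suppose $A\ne\bZ_n$. The maximal intervals of $A$ are marked independently. An interval of
size $r$ has $2^{r-1}$ markings. Cutting it at the pluses shows that $F_r^{(k)}$ of them avoid $k$ consecutive
minuses. Likewise $F_r^{(n-k)}$ avoid $n-k$ consecutive pluses. No marking contains both patterns, since $r-1<n$.
Inclusion--exclusion gives $F_r^{(k)}+F_r^{(n-k)}-2^{r-1}$.

Suppose $A=\bZ_n$. Cut the cycle at the pluses, and record the size $j$ and the position of the piece containing
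$0$. This shows that $\sum_{j\le k}jF^{(k)}_{n-j}=L_n^{(k)}$ markings avoid $k$ consecutive minuses. Exactly $n$
markings contain both patterns, and each constant marking contains one of them. So the count is
$L_n^{(k)}+L_n^{(n-k)}-2^n+n$.
\end{proof}

\begin{cor}
For nonexceptional $\bfx$, the fiber $Z^\bfx$ is irreducible if and only if it is normal, and this happens if and
only if $A$ contains no two consecutive residues.
\end{cor}

\begin{proof}
If $A$ has no edges, there is one component, and it is normal. If $A\ne\bZ_n$ has an edge, at least two alternating
markings are allowed. If $A=\bZ_n$, an allowed marking differs from its rotation by one step. In these cases
$Z^\bfx$ is connected and reducible, hence not normal.
\end{proof}

\begin{example}
The cyclic zero fibers for $\Gr_{2,4}$, $\Gr_{2,5}$, $\Gr_{2,6}$ and $\Gr_{3,6}$ have $2$, $5$, $11$ and $20$
components. The first two values appear in \cite{FL26}. For $\Gr_{2,5}$ and $\bfx=(0,0,0,1,1)$, the theorem gives
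$3+4-4=3$ components. Eliminating $P_{13}$ and $P_{24}$ identifies this fiber with
$\{P_{14}P_{25}P_{35}=0\}\subset\bA^3$.
\end{example}

\section{Varieties: finite fields}\label{sec:fq}

We now work over $K=\bF_q$ and count points by means of multiplicative characters. Let $\bfx\in K^\Sigma$.
If $B=\emptyset$, then $Z^\bfx$ is a union of strata and the origin, so we assume $B\ne\emptyset$.

\subsection{A trace formula}
In this subsection any $1\le k<n$ is allowed. Let $G=\mathrm{GL}_k(K)$, let $U$ be its upper unitriangular
subgroup, and let $\cF$ be the space of complex functions on $G/U$. A monomial matrix $\nu$ acts on $\cF$ by
$(\sT_\nu\varphi)(h)=\sum_{h'U\subset U\nu U}\varphi(hh')$. Write $\sigma_i$ for the simple transpositions, and also
for the braid generators, and put $\sT_i=\sT_{\sigma_i}$. Yokonuma's relations \cite{Yok67} say that
$\sT_\nu\sT_{\nu'}=\sT_{\nu\nu'}$ when the lengths of the underlying permutations add, and that
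\[
\sT_i^2=q+\sT_i\sum_{y\in K^\times}\sT_{\diag(1,\dots,y,-y^{-1},\dots,1)},
\]
with $y$ in position $i$. We have $\cF=\bigoplus\cF_\vartheta$, where $\sT_h$ acts on $\cF_\vartheta$, for diagonal
$h$, by the character $\vartheta=(\vartheta_1,\dots,\vartheta_k)$. The operator $\sT_i$ exchanges $\vartheta_i$ and
$\vartheta_{i+1}$. If $\vartheta_i\ne\vartheta_{i+1}$, then $\sT_i^2=q$ on $\cF_\vartheta$.

Let $u$ be bounded, and assume that $g(a)=u(a)+k$ exceeds $a$ for all $a$. Its Grassmann necklace consists of the
$k$-sets $I_a=\{i\ge a:g^{-1}(i)<a\}$. A point lies in $\Pi_u^\circ$ exactly when, for all $a$, the set $I_a$ consists
of those $i\ge a$ with $v_i\notin\mathrm{span}(v_a,\dots,v_{i-1})$. We have
$I_{a+1}=(I_a\setminus\{a\})\cup\{g(a)\}$. Let $r_a$ be the position of $g(a)$ in $I_{a+1}$, and set
\[
h_a=(v_i)_{i\in I_a}\in G,\qquad \beta_u=\prod_{a=1}^n\sigma_1\cdots\sigma_{r_a-1}.
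\]
Let $\sT(\beta_u)$ be the corresponding product of the $\sT_i$. The following lemma refines the description of
$\Pi_u^\circ$ by cyclic chains of flags; compare \cite{STWZ19,GL24}.

\begin{lem}\label{lem:trace}
Let $(\theta_a)$ be an $n$-periodic sequence of characters of $K^\times$ with $\theta_{g(a)}=\theta_a$. Put
$\vartheta=(\theta_i^{-1})_{i\in I_1}$, and let $z\in G$ be the scalar $(-1)^{k-1}$. Then
\[
\sum_{V\in\Pi_u^\circ(K)}\prod_{a=1}^n\theta_a\Bigl(\frac{\det h_{a+1}}{\det h_a}\Bigr)
=\frac{(q-1)^n}{|G|}\,\vartheta(z)\prod_{a=1}^n\theta_a(-1)^{r_a-1}\cdot\Tr(\sT(\beta_u),\cF_\vartheta).
\]
\end{lem}

\begin{proof}
The vector $v_{g(a)}$ is a combination of the first $r_a$ columns of $h_a$, with some coefficient $y_a\ne0$ at
$v_a$. So, with $\nu_a=\diag(y_a,1,\dots,1)\sigma_1\cdots\sigma_{r_a-1}$,
\begin{equation}\label{eq:chain}
h_{a+1}\in h_aU\nu_aU,\qquad h_{a+n}U=zh_aU .
\end{equation}
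Conversely, take cosets $h_aU$ satisfying \eqref{eq:chain}. Let $v_a$ be the first column of $h_a$, and let $E_a^j$
be the span of its first $j$ columns. Then $E^j_{a+1}+Kv_a=E_a^{j+1}$ for $j<r_a$, and $E_{a+1}^j=E_a^j$ for
$j\ge r_a$. Induction on $b-a$ gives $\mathrm{span}(v_a,\dots,v_b)=E_a^j$ with $j=|I_a\cap[a,b]|$. It also shows
that if $b\in I_a$, then $v_b$ is congruent to the $j$-th column of $h_a$ modulo $E_a^{j-1}$. So the two
constructions are mutually inverse.

Hence the number of matrices representing points of $\Pi_u^\circ$ with given $y_1,\dots,y_n$ is
$\Tr(\sT_{\nu_1}\cdots\sT_{\nu_n}\sT_z)$. Multiply by $\prod\theta_a(\det\nu_a)/|G|$ and sum over the $y_a$. The
operator $\sum_y\theta_a(y)\sT_{\diag(y,1,\dots,1)}$ is $q-1$ times the projection onto the weights with first entry
$\theta_a^{-1}$. The strand labeled by $i\in I_1$ is in the first position at step $i$. So only $\cF_\vartheta$
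contributes to the trace.
\end{proof}

\subsection{The number of points}
A \emph{coloring} is a map $\theta$ from $\bZ_d$ to the characters of $K^\times$ whose level sets are admissible.
We write $\chi_1,\dots,\chi_m$ for its distinct values, $J_1,\dots,J_m$ for its level sets, and $d_i=|J_i|$.

\begin{thm}\label{thm:count}
One has
\[
\#Z^\bfx(K)=\frac1{(q-1)^{|B|}}\sum_u\sum_\theta q^{\kappa\sum_{i<j}d_id_j}
\prod_{i=1}^m\frac{\#\Pi^\circ_{u_{J_i}}(K)}{\chi_i(t_{J_i}(\bfx))},
\]
where $u$ runs over the bounded permutations with $\Sigma\cap\supp u=A$, and $\theta$ over the colorings.
\end{thm}

\begin{proof}
Fix $u$. Consider all $n$-periodic sequences of characters with $\theta_a=\theta_{a-1}$ for $a\notin B$, and put
$\theta[\bfx]=\prod_{b\in B}(\theta_{b-1}\theta_b^{-1})(x_b)$. Each character of $(K^\times)^B/K^\times$ arises in
this way from $q-1$ sequences. By orthogonality,
\[
\#(Z^\bfx\cap\hPi_u^\circ)(K)=\frac1{(q-1)^{|B|}}\sum_\theta\frac{\mathcal S(\theta)}{\theta[\bfx]},\qquad
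\mathcal S(\theta)=\sum_{V\in\Pi_u^\circ(K)}\theta[f(V)].
\]
Scaling $v_i$ by $y$ multiplies $\theta[f]$ by $(\theta_{i-k}\theta_i^{-1})(y)$. So $\mathcal S(\theta)=0$ unless
$\theta$ is $d$-periodic, that is, a coloring. For a coloring we have
$\theta[\bfx]=\prod\chi_i(\eps^{d_i}t_{J_i}(\bfx))$. It remains to prove that
\begin{equation}\label{eq:S}
\mathcal S(\theta)=q^{\kappa\sum_{i<j}d_id_j}\prod_i\chi_i(\eps^{d_i})\,\#\Pi^\circ_{u_{J_i}}(K).
\end{equation}

This is clear for $m=1$. Let $m\ge2$, and write $k_i=k_{J_i}$ and $n_i=n_{J_i}$. The permutation $u$ preserves the
maximal intervals of each $J_i$, and these have fewer than $d\le k$ elements. So $g(a)>a$ and
$\theta_{g(a)}=\theta_a$. Since $\det h_b=f_b$ for $b\in B$, Lemma \ref{lem:trace} computes $\mathcal S(\theta)$.

The strands of $\beta_u$ are colored by $1,\dots,m$. Those of color $i$ form the braid $\beta_i=\beta_{u_{J_i}}$;
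let $l_i$ be its number of crossings. There are no inversions of $u$ between different colors. So at a step
$a\in J_i$ the moving strand crosses all $k-k_i$ strands of the other colors. Thus
\begin{equation}\label{eq:cross}
\sum_{a\in J_i,\ 1\le a\le n}(r_a-1)=l_i+n_i(k-k_i).
\end{equation}

Define $\varrho(\sigma_j)$ on $\cF_\vartheta$ to be $q^{-1/2}\sT_j$ if $\vartheta_j\ne\vartheta_{j+1}$, and
$\vartheta_j(-1)\sT_j$ otherwise. This is again a representation of the braid group, because the same pairs of
strands cross on the two sides of a braid relation. At a crossing of two different colors we have
$\varrho(\sigma_j)=\varrho(\sigma_j^{-1})$. We may therefore switch these crossings so that the smaller color always
passes over the larger one. The colors then lie in parallel layers, and the braid is conjugate to
$\beta_1\times\dots\times\beta_m$ by the layered braid that sorts the colors.

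Let $\vartheta'$ be the sorted weight, let $G_i=\mathrm{GL}_{k_i}(K)$, and let $P\subset G$ be the standard parabolic
subgroup with Levi factor $\prod G_i$. Let $\cF_i$ be the space of functions on complete flags in $K^{k_i}$.
Restrict a function in $\cF_{\vartheta'}$ to each coset of $P$ and multiply it by $\prod\chi_i\circ\det$. This
identifies $\cF_{\vartheta'}$ with $[G:P]$ copies of $\bigotimes\cF_i$. Since $\det\sigma_j=-1$, a crossing within
one color acts under $\varrho$ as the usual Hecke operator. Hence
\[
\Tr(\sT(\beta_u),\cF_\vartheta)=q^{\frac12\sum n_i(k-k_i)}\,[G:P]\prod_i\chi_i(-1)^{l_i}\Tr(\sT(\beta_i),\cF_i).
\]
By Lemma \ref{lem:trace} with trivial characters,
$\Tr(\sT(\beta_i),\cF_i)=|G_i|(q-1)^{-n_i}\#\Pi^\circ_{u_{J_i}}(K)$. Also
$|P|=q^{\sum_{i<j}k_ik_j}\prod|G_i|$. Substitute these expressions into Lemma \ref{lem:trace} for $\theta$. The
exponent of $q$ is $\frac12\sum n_i(k-k_i)-\sum_{i<j}k_ik_j=\kappa\sum_{i<j}d_id_j$. By \eqref{eq:cross}, the sign is
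$\prod\chi_i(-1)^{n_i(k-k_i)+(k-1)k_i}$, which equals $\prod\chi_i(\eps^{d_i})$ by \eqref{eq:parity}. This proves
\eqref{eq:S}.
\end{proof}

\subsection{Friezes}
Let $\rho(k,n)$ be $(q-1)^{-n}$ times the number of $K$-points of the open stratum of $\Gr_{k,n}$. By
Lemma \ref{lem:trace}, it is $|G|^{-1}$ times the trace of $(\sT_1\cdots\sT_{k-1})^n$ on functions on flags.
For a partition $\lambda$ of $k$, let $\lambda'$ be its transpose, $\chi^\lambda$ the corresponding character
of $S_k$, and $\mathsf n(\lambda)=\sum(i-1)\lambda_i$. Let $c$ be a $k$-cycle. On the irreducible Hecke module
indexed by $\lambda$, the trace is $\chi^\lambda(c^n)$ times the $(n/k)$-th power of the scalar
$q^{\binom k2+\mathsf n(\lambda')-\mathsf n(\lambda)}$ by which the full twist acts \cite[Section~9]{Jon87}.
The multiplicity of this module is given by the $q$-hook length formula. With $h(\square)$ denoting hook lengths,
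we obtain
\begin{equation}\label{eq:rho}
\rho(k,n)=\sum_{\lambda\vdash k}\chi^\lambda(c^n)\,
q^{\frac nk\left(\binom k2+\mathsf n(\lambda')-\mathsf n(\lambda)\right)}
\frac{q^{\mathsf n(\lambda)-\binom k2}}{\prod_{\square\in\lambda}(q^{h(\square)}-1)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
Here $B=\bZ_n$, so only $u=1$ occurs and every subset of $\bZ_d$ is admissible. Let $a_j$ be the coefficient of
$z^j/j!$ in $\Phi(z)$. Theorem \ref{thm:count} becomes
\[
\#Z^\bfx(K)=q^{\kappa\binom d2}\sum_\theta\prod_i\frac{a_{d_i}}{\chi_i(t_{J_i}(\bfx))} .
\]
By the exponential formula, $\prod_ia_{d_i}=\sum_\pi\prod_{J\in\pi}\gamma_{|J|}/(q-1)$, where $\pi$ runs over the set
partitions of $\bZ_d$ on whose parts $\theta$ is constant. Exchange the two sums. For each $J\in\pi$, the sum of
$\chi(t_J(\bfx))^{-1}$ over all characters $\chi$ equals $q-1$ if $t_J(\bfx)=1$, and zero otherwise. This gives the
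first formula.

Tame $\mathrm{SL}_k$-friezes of width $n-k-1$ are in bijection with the points of $Z^{(1,\dots,1)}$; see
\cite{MOST14} and \cite[Section~1]{Sur25}. For this fiber $t_J=\eps^{|J|}$. So all set partitions contribute if
$\eps=1$ in $K$, and only those with parts of even size contribute otherwise. A second use of the exponential
formula finishes the proof.
\end{proof}

\begin{example}
For $\Gr_{2,4}$ one finds $\gamma_1=1$ and $\gamma_2=(q-1)/q$. So a nonresonant fiber over $(K^\times)^4$ has $q-1$
points and a resonant one has $2q-1$, as the equation $P_{13}P_{24}=x_1x_3+x_2x_4$ confirms. For $k=d=3$, put
$\rho_j=\rho(j,jn/3)$. The number of friezes is
\[
(q-1)\rho_3+3(q-1)(q-2)q^{2\kappa}\rho_2\rho_1+(q-1)(q-2)(q-3)q^{3\kappa}\rho_1^3,
\]
which expands to the formula found in \cite{Sur25}.
\end{example}

\end{document}
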